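# A short proof of the Dolinsky–Soner duality, with a rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinsky and Soner proved that the cost of superhedging a path-dependent option on every continuous price path, using the stock and vanilla options, equals the value of a martingale optimal transport problem. We give a short, self-contained proof. The hedge is the derivative of a concave value function, defined by maximizing over finitely supported laws that are within $\delta$ of being martingales. The proof needs no discretization of the path space, no truncation of the payoff and no probabilistic superhedging theorem. It also shows that, for an $L$-Lipschitz payoff, rebalancing only after price moves of size $1/N$ costs at most $2L/N$ extra. The order $1/N$ is optimal.

## 1. The theorem

Fix $T>0$. Let $C$ be the space of continuous functions $\omega:[0,T]\to\mathbb R$, with the supremum norm $\|\cdot\|$. Write $\omega^t=\omega_{\cdot\wedge t}$ for the path stopped at $t$. Let $\Omega\subset C$ be the set of strictly positive paths with $\omega_0=1$, and let $S$ be the canonical process on $\Omega$.

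Let $\mu$ be a probability measure on $(0,\infty)$ such that, for some $p>1$,
$$
\int x\,d\mu(x)=1,\qquad \int x^p\,d\mu(x)<\infty .
$$
(The degenerate case of an atom at $0$ is treated in Section 7.) Put $q=p/(p-1)$.

The market is that of [6]. A *portfolio* is a pair $(g,\gamma)$, where $g\in L^1(\mu)$ and $\gamma$ is a progressively measurable process on $\Omega$ with paths of bounded variation. Its value is
$$
Z_t=g(S_T)\mathbf 1_{\{t=T\}}+\int_0^t\gamma_s\,dS_s ,
$$
where the integral is defined path by path through integration by parts. The portfolio is *admissible* if there is a constant $c$ such that $Z_t\ge -c(1+\|S^t\|^p)$ for all $t$ and all paths. It *superhedges* $G:\Omega\to\mathbb R$ if it is admissible and $Z_T\ge G$ everywhere on $\Omega$. Set
$$
V(G)=\inf\Big\{\int g\,d\mu:\ (g,\gamma)\text{ superhedges }G\Big\}.
$$
The definition in [6] spells out only that $\gamma$ is non-anticipative. Measurability is implicit there, since $\gamma$ is used as a stochastic integrand. The hedges constructed below are Borel.

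For an integer $N\ge1$, let $\tau_0=0$ and
$$
\tau_{k+1}=\inf\{t>\tau_k:\ |S_t-S_{\tau_k}|=1/N\}\wedge T .
$$
On each path, $\tau_k=T$ for all large $k$. Define $V_N(G)$ like $V(G)$, but using only strategies $\gamma=\sum_k\gamma_k\mathbf 1_{(\tau_k,\tau_{k+1}]}$ in which $\gamma_k$ is determined by the path up to $\tau_k$.

Finally, let $\mathbb M_\mu$ be the set of probability measures on $\Omega$ under which $S$ is a martingale and $S_T$ has law $\mu$. Allowing local martingales gives the same set, because $S>0$ and $\mu$ has mean $1$. Put
$$
P(G)=\sup_{Q\in\mathbb M_\mu}\mathbb E_Q[G(S)].
$$

**Theorem.** *Suppose that $|G(\omega)-G(\omega')|\le L\|\omega-\omega'\|$ for all $\omega,\omega'\in\Omega$. Then, for every $N\ge 1$,*
$$
P(G)\ \le\ V(G)\ \le\ V_N(G)\ \le\ P(G)+\frac{2L}{N}.
$$
*In particular, $V(G)=P(G)=\lim_{N\to\infty}V_N(G)$.*

### Previous results

Dolinsky and Soner [6] proved $V=P=\lim V_N$ for Lipschitz payoffs that satisfy a further regularity condition in time. Their proof has five stages:

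1. Reduce to bounded payoffs by a pathwise Doob inequality.
2. Replace $\Omega$ by a countable space of step paths, and lift strategies from that space back to $\Omega$.
3. Apply the Delbaen–Schachermayer superhedging theorem on the countable space.
4. Apply an infinite-dimensional minimax theorem.
5. Embed the resulting jump martingales in Wiener space by means of stopping times, and correct their terminal law.

Hou and Obłój [13] extended the duality to uniformly continuous payoffs, several assets and several maturities. Their proof builds on the same discretization, as do the pathwise dualities for càdlàg paths in [8] and [12]. To my knowledge, all previous proofs of the duality stated above go through such a discretization.

Other methods are known for other notions of hedging. In [1, 2, 5], trading gains may be limits inferior of sequences of simple integrals. In [4, 9], the hedge is a stochastic integral and need only work quasi-surely. These results do not provide a single finite-variation strategy that works on every continuous path.

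### What is new

The main contribution is the proof. The explicit bound $2L/N$ also appears to be new. The removal of the time-regularity condition is not new; see [13].

The key observation is Lemma 1. If the martingale condition is relaxed by $\delta$, then the dynamic programming inequality over a stretch where the price oscillates by at most $\delta$ is an *inclusion of sets*. No error is made at the rebalancing dates, however many there are. The relaxation is paid for once, in Lemma 2, at the price $L\delta$. Lemma 3 then finds the static position by a finite-dimensional argument.

The upper bound uses only the following textbook facts:

- A finite concave function on a convex subset of $\mathbb R^m$ has a supporting affine function at every relative interior point.
- Martingales in a Brownian filtration have continuous versions.
- A nonnegative continuous martingale stays at $0$ once it reaches $0$.
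- Doob's $L^p$ inequality.

Several ingredients have precedents. Approximate martingale conditions come from the theory of transaction costs [7, 10] and are used in numerical martingale transport [11]. Hedging with a supergradient of a concave value function appears in [3] in discrete time and in [4] in the quasi-sure setting. Correcting the terminal law by a conditional expectation on Wiener space is an idea from [6]. The function $g$ in Lemma 3 is a $c$-transform, as in classical optimal transport.

## 2. Approximate martingales

Extend $G$ to an $L$-Lipschitz function on all of $C$ by the formula
$$
\omega\mapsto\inf_{\omega'\in\Omega}\big(G(\omega')+L\|\omega-\omega'\|\big). \tag{1}
$$

Fix $\delta>0$; eventually $\delta=2/N$. For $t\in[0,T]$ and $\omega\in C$, let $\mathcal X(t,\omega)$ be the class of random elements $X$ of $C$, on arbitrary probability spaces, that **take finitely many values** and satisfy
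$$
X^t=\omega^t,\qquad \big|\mathbb E[X_T\mid X^s]-X_s\big|\le\delta\quad\text{for all }s\in[t,T]. \tag{2}
$$
Write $\mathcal X=\mathcal X(0,\mathbf 1)$, where $\mathbf 1$ is the constant path. These random paths need not be positive.

The inequality in (2) says that
$$
\big|\mathbb E[(X_T-X_s)\mathbf 1_{\{X^s=\zeta\}}]\big|\le\delta\,\mathbb P(X^s=\zeta)\qquad\text{for all }\zeta\in C .
$$
Hence membership of $\mathcal X(t,\omega)$ depends only on the law of $X$, and it is **preserved under finite mixtures of laws**.

## 3. The dynamic hedge

We say that $\omega$ *oscillates by at most $\delta$* on an interval if $|\omega_s-\omega_{s'}|\le\delta$ for all $s,s'$ in that interval.

**Lemma 1.** *Let $F:C\to\mathbb R$ be continuous, with $\mathbb E F(X)\le0$ for all $X\in\mathcal X$. There is a Borel function $\Delta:[0,T)\times C\to\mathbb R$, with $\Delta(t,\omega)=\Delta(t,\omega^t)$, such that*
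$$
F(\omega^{t_n})\le\sum_{k=0}^{n-1}\Delta(t_k,\omega)\,(\omega_{t_{k+1}}-\omega_{t_k})
$$
*whenever $\omega_0=1$, $0=t_0<\dots<t_n\le T$, and $\omega$ oscillates by at most $\delta$ on each $[t_k,t_{k+1}]$.*

**Proof.** For $|y-\omega_t|\le\delta$, define
$$
U(t,\omega,y)=\sup\{\mathbb EF(X):\ X\in\mathcal X(t,\omega),\ \mathbb EX_T=y\},
\qquad u(t,\omega)=U(t,\omega,\omega_t).
$$
Both depend on $\omega$ only through $\omega^t$. The deterministic choice $X=\omega^t$ and the hypothesis give, respectively,
$$
F(\omega^t)\le u(t,\omega),\qquad\qquad u(0,\omega)\le0\ \text{ if }\omega_0=1. \tag{3}
$$

*Monotonicity in time.* Suppose that $\omega$ oscillates by at most $\delta$ on $[t,t']$. Let $X\in\mathcal X(t',\omega)$ with $\mathbb EX_T=\omega_{t'}$. For $s\in[t,t']$ the stopped path $X^s=\omega^s$ is deterministic, so
$$
|\mathbb E[X_T\mid X^s]-X_s|=|\omega_{t'}-\omega_s|\le\delta .
$$
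Thus $X\in\mathcal X(t,\omega)$. Taking the supremum over $X$ gives
$$
u(t',\omega)\le U(t,\omega,\omega_{t'}). \tag{4}
$$

*Concavity in $y$.* Let $t<T$. The deterministic path that follows $\omega$ until $t$ and then moves linearly to $y$ satisfies (2), so $U(t,\omega,y)>-\infty$. Mixing laws shows that $U(t,\omega,\cdot)$ is concave on $[\omega_t-\delta,\omega_t+\delta]$.

If its value $u(t,\omega)$ at the midpoint is finite, it is therefore finite on the whole interval. In that case, let $\Delta(t,\omega)$ be its right derivative at $y=\omega_t$, so that
$$
U(t,\omega,y)\le u(t,\omega)+\Delta(t,\omega)(y-\omega_t)\qquad\text{for }|y-\omega_t|\le\delta. \tag{5}
$$
If $u(t,\omega)=\infty$, put $\Delta(t,\omega)=0$.

*Summation.* Let $\omega$ and $t_0,\dots,t_n$ be as in the statement. If $k<n$ and $u(t_k,\omega)<\infty$, then (4) and (5) give
$$
u(t_{k+1},\omega)\le u(t_k,\omega)+\Delta(t_k,\omega)(\omega_{t_{k+1}}-\omega_{t_k})<\infty .
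$$
Since $u(0,\omega)\le 0$, this holds for every $k<n$ by induction. Summing over $k$ and using (3) proves the required inequality.

*Measurability.* For $t<T$, let $\theta_t(s)=T(s-t)^+/(T-t)$. This function vanishes on $[0,t]$ and maps $[t,T]$ increasingly onto $[0,T]$. So the elements of $\mathcal X(t,\omega)$ are exactly the paths $\omega^t+R\circ\theta_t$ with $R\in\mathcal X(0,\mathbf 0)$. For fixed $|z|\le\delta$, it follows that
$$
U(t,\omega,\omega_t+z)=\sup\{\mathbb EF(\omega^t+R\circ\theta_t):\ R\in\mathcal X(0,\mathbf 0),\ \mathbb ER_T=z\}.
$$
Each expectation on the right is a finite sum of continuous functions of $(t,\omega)\in[0,T)\times C$, and the index set does not depend on $(t,\omega)$. The left side is therefore lower semicontinuous in $(t,\omega)$. On the Borel set $\{u<\infty\}$ we have
$$
\Delta(t,\omega)=\lim_{m\to\infty}m\big(U(t,\omega,\omega_t+1/m)-u(t,\omega)\big),
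$$
so $\Delta$ is Borel. ∎

## 4. From approximate martingales to martingales

**Lemma 2.** *Let $X\in\mathcal X$, and let $Y$ be a random variable with law $\mu$ on the same probability space. Then*
$$
\mathbb EG(X)\le P(G)+L\delta+Lq\,\|X_T-Y\|_{L^p}.
$$

**Proof.** Fix $\eta>0$. Choose $0=t_0<\dots<t_n=T$ so that each of the finitely many values of $X$ oscillates by at most $\eta$ on each $[t_{j-1},t_j]$.

We first realize $(X,Y)$ on Wiener space. Put $\xi_j=X^{t_j}$ for $j<n$, and $\xi_n=(X,Y)$. Then $\xi_0$ is constant and each $\xi_j$ determines its predecessors, so $(\xi_j)$ is a Markov chain. It has finitely many transition laws. Each lives on a finite set or on finitely many copies of $\mathbb R$, so it is the image of any nondegenerate Gaussian law under a suitable Borel map. Only the joint law of $(X,Y)$ matters, so we may assume that
$$
\xi_j=f_j(\xi_{j-1},\,W_{t_j}-W_{t_{j-1}}),\qquad j=1,\dots,n,
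$$
where the $f_j$ are Borel and $W$ is a Brownian motion with augmented filtration $(\mathcal F_t)$. Consider the continuous martingales
$$
M_t=\mathbb E[Y\mid\mathcal F_t],\qquad M'_t=\mathbb E[X_T\mid\mathcal F_t].
$$

The stopped path $X^{t_j}$ is $\mathcal F_{t_j}$-measurable, and $X_T$ is a function of $X^{t_j}$ and the increments of $W$ after $t_j$. Hence $M'_{t_j}=\mathbb E[X_T\mid X^{t_j}]$, which is within $\delta$ of $X_{t_j}$ by (2). For $t\in[t_{j-1},t_j]$ we obtain
$$
|M'_t-X_{t_{j-1}}|=\big|\mathbb E[M'_{t_j}-X_{t_{j-1}}\mid\mathcal F_t]\big|\le\delta+\eta .
$$
By continuity, $\|M'-X\|\le\delta+2\eta$ almost surely. Doob's inequality gives $\mathbb E\|M-M'\|\le q\|Y-X_T\|_{L^p}$.

Finally, $M_0=1$ and $M_T=Y>0$. A nonnegative martingale cannot leave $0$, so $M$ is strictly positive. Its law therefore belongs to $\mathbb M_\mu$, and
$$
\mathbb EG(X)\le \mathbb EG(M)+L\,\mathbb E\|X-M\|\le P(G)+L(\delta+2\eta)+Lq\|X_T-Y\|_{L^p}.
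$$
Let $\eta\to0$. ∎

Taking $X=\mathbf 1$ in this proof shows that $\mathbb M_\mu\neq\emptyset$. Doob's inequality also gives
$$
\mathbb E_Q\|S\|^p\le q^p\int x^p\,d\mu(x)\qquad\text{for all }Q\in\mathbb M_\mu. \tag{6}
$$
Thus $P(G)$ is finite.

## 5. The static hedge

**Lemma 3.** *For every $\varepsilon>0$ there is a continuous $g:\mathbb R\to\mathbb R$, with $|g(x)|\le c(1+|x|^p)$ for some constant $c$, such that*
$$
\int g\,d\mu\le P(G)+L\delta+4\varepsilon
\qquad\text{and}\qquad
\mathbb EG(X)\le\mathbb Eg(X_T)\ \text{ for all }X\in\mathcal X .
$$

**Proof.** Since $p>1$, we can choose $K>0$ such that $Lq\,r\le\varepsilon+Kr^p$ for all $r\ge0$. Simple functions are dense in $L^p(\mu)$, so there is a Borel map $\rho$ with finite range $A\subset\mathbb R$ such that
$$
K\int|y-\rho(y)|^p\,d\mu(y)\le\varepsilon .
$$
After changing $\rho$ on a null set, we may assume that $\nu=\mu\circ\rho^{-1}$ charges every point of $A$.

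For a probability vector $w$ on $A$, let
$$
\phi(w)=\sup\ \mathbb E\big[G(X)-K|X_T-J|^p\big],
$$
where the supremum is over all pairs $(X,J)$ such that $X\in\mathcal X$ and $J$ has law $w$. Taking $X=\mathbf 1$ shows that $\phi>-\infty$. Mixing joint laws shows that $\phi$ is concave.

Suppose that $J$ has law $\nu$. Enlarge the probability space and, given $J=z$, draw $Y$ from $\mu(\,\cdot\mid\rho=z)$. Then $Y$ has law $\mu$ and $\rho(Y)=J$. Therefore
$$
Lq\|X_T-Y\|_{L^p}\le Lq\|X_T-J\|_{L^p}+Lq\|J-Y\|_{L^p}\le K\,\mathbb E|X_T-J|^p+3\varepsilon .
$$
Lemma 2 now gives
$$
\phi(\nu)\le P(G)+L\delta+3\varepsilon. \tag{7}
$$

The point $\nu$ lies in the relative interior of the simplex. So the concave function $\phi$ is finite everywhere and has a supporting affine function at $\nu$. That is, there is $a:A\to\mathbb R$ such that
$$
\phi(w)\le\int a\,dw\quad\text{for all }w,\qquad\qquad \phi(\nu)=\int a\,d\nu .
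$$
Define
$$
g(x)=\min_{z\in A}\big(a(z)+K|x-z|^p\big).
$$
This function is continuous and has the required growth. Choosing $z=\rho(x)$ gives $\int g\,d\mu\le\phi(\nu)+\varepsilon$, which together with (7) is the first claim.

For the second claim, take $X\in\mathcal X$. Let $J$ be a point of $A$ that attains the minimum defining $g(X_T)$, and let $w$ be the law of $J$. Then
$$
\mathbb E[G(X)-g(X_T)]=\mathbb E\big[G(X)-K|X_T-J|^p\big]-\int a\,dw\le\phi(w)-\int a\,dw\le0. \qquad ∎
$$

## 6. Proof of the theorem

The inequality $V(G)\le V_N(G)$ holds by definition.

**Upper bound.** Let $\delta=2/N$ and $\varepsilon>0$. Take $g$ from Lemma 3. Then $F(\omega)=G(\omega)-g(\omega_T)$ satisfies the hypothesis of Lemma 1. With the resulting $\Delta$, set
$$
\gamma=\sum_{k:\ \tau_k<T}\Delta(\tau_k,S^{\tau_k})\,\mathbf 1_{(\tau_k,\tau_{k+1}]} .
$$
This strategy is progressively measurable and has the form required for $V_N$.

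Every path oscillates by at most $2/N$ on $[\tau_k,\tau_{k+1}]$. Applying Lemma 1 to the distinct times among the $\tau_k\wedge t$ gives
$$
g(S_t)+\int_0^t\gamma_s\,dS_s\ \ge\ G(S^t)\qquad\text{for all }t\in[0,T]\text{ and all paths.}
$$
Hence $Z_T\ge G(S)$, and $Z_t\ge G(S^t)-g(S_t)$ for $t<T$. Since $G$ has linear growth and $|g(x)|\le c(1+|x|^p)$, these two inequalities also show that $(g,\gamma)$ is admissible. Therefore
$$
V_N(G)\le\int g\,d\mu\le P(G)+\frac{2L}N+4\varepsilon .
$$
Let $\varepsilon\to0$.

**Lower bound.** This is the usual argument. Let $(g,\gamma)$ superhedge $G$, and let $Q\in\mathbb M_\mu$.

The pathwise integral $\int\gamma\,dS$ is the limit of its left-point Riemann sums along deterministic partitions with vanishing mesh. On each path, the corresponding step processes $\gamma^n$ are bounded by $\sup_t|\gamma_t|$ and converge to $\gamma$ outside a countable set of times. Since $\langle S\rangle$ is continuous, $\int_0^T(\gamma^n-\gamma)^2\,d\langle S\rangle\to0$ $Q$-almost surely. The pathwise integral therefore agrees with the Itô integral and is a continuous local martingale under $Q$.

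By admissibility it is bounded below by $-c(1+\|S\|^p)$ on $[0,T)$, and by continuity also at $T$. This bound is integrable by (6). Localization and Fatou's lemma give $\mathbb E_Q\int_0^T\gamma\,dS\le0$, so
$$
\mathbb E_QG(S)\le\mathbb E_Q\,g(S_T)=\int g\,d\mu .
$$
Thus $P(G)\le V(G)$. ∎

## 7. Complements

**The order $1/N$ is optimal.** Let $\mu$ be the unit mass at $1$, and let $G(\omega)=\max_t\omega_t$, so that $L=1$. Under the only measure in $\mathbb M_\mu$ the path is constant, so $V(G)=P(G)=1$. Now take $0<r<1/N$ and a path that rises linearly to $1+r$ and returns linearly to $1$ at time $T$. On this path $\tau_1=T$, so every strategy allowed in $V_N$ gains nothing. Superhedging forces $g(1)\ge1+r$. Hence $V_N(G)-V(G)\ge1/N$.

**An atom at zero.** Suppose that $\mu$ is a measure on $[0,\infty)$ with $\mu(\{0\})>0$ and the same moment conditions. Since paths in $\Omega$ are strictly positive, $\mathbb M_\mu$ is empty and $P(G)=-\infty$. The theorem still holds. Section 6, applied to the unit mass at $1$ with the same $p$, gives a superhedge of the form required for $V_N$ with $|g(x)|\le c(1+x^p)$, so $g\in L^1(\mu)$. Lowering $g(0)$ does not affect the hedge, so $V(G)=V_N(G)=-\infty$.

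If instead $\Omega$ is taken to consist of nonnegative paths, the theorem holds for such $\mu$ with finite values. The proof is the same, with the check of strict positivity in Lemma 2 omitted.

**Uniformly continuous payoffs.** Let $G$ be uniformly continuous on $\Omega$, not necessarily bounded, and let $\varepsilon>0$. Since $\Omega$ is convex, subdividing segments gives an $L$ such that $|G(\omega)-G(\omega')|\le\varepsilon+L\|\omega-\omega'\|$. Formula (1) then defines an $L$-Lipschitz function within $\varepsilon$ of $G$ on $\Omega$. The theorem yields
$$
P(G)\le V(G)\le V_N(G)\le P(G)+2\varepsilon+2L/N .
$$
So $V(G)=P(G)=\lim_N V_N(G)$ in this case too.

**Several assets.** The theorem holds, with the same constant, for paths in $(0,\infty)^d$ and a joint terminal law $\mu$, with $|\cdot|$ the Euclidean norm. The only step that used $d=1$ was the choice of the right derivative as a Borel supergradient in (5).

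In general, suppose that $u(t,\omega)<\infty$, and let $D$ be the superdifferential of $U(t,\omega,\cdot)$ at $\omega_t$. It is a nonempty compact convex set. The directional derivative
$$
h(z)=\lim_{m\to\infty}m\big(U(t,\omega,\omega_t+z/m)-u(t,\omega)\big)=\min_{b\in D}\,b\cdot z
$$
is Borel in $(t,\omega)$ and Lipschitz in $z$, and $\nabla h\in D$ almost everywhere. Let $\lambda$ be the standard Gaussian measure on $\mathbb R^d$. Integration by parts shows that
$$
\Delta(t,\omega):=\int z\,h(z)\,d\lambda(z)=\int\nabla h\,d\lambda\ \in D ,
$$
and the first integral is Borel in $(t,\omega)$. A selection of this kind is also used in [4]. The rest of the proof is unchanged.
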